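\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\G}{\mathcal{G}}

\title{Edge Partitions of Bumpy Wheels: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Obenaus and Orthaber showed that a complete geometric graph on $2n$ vertices need not have a partition into $n$ plane spanning trees, or even into $n$ plane subgraphs. For both kinds of partition, they determined exactly which bumpy wheels admit one. We give short, self-contained proofs of the two characterizations. Each non-existence proof is a count on a set of $2n-1$ greedily chosen edges, and the partitions that do exist are read off from two small tables.
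\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a finite set of points in the plane, no three on a line. The \emph{complete geometric graph} on $P$ has all segments between points of $P$ as its edges. Two edges \emph{cross} if they have a common interior point, and a subgraph without crossings is \emph{plane}. We view a \emph{partition} into plane subgraphs as a coloring of the edges in which crossing edges get different colors. The following question was open until 2021.

\begin{question}[\cite{bose}]\label{q:trees}
Does the complete geometric graph on $2n$ points always have a partition into $n$ plane spanning trees?
\end{question}

\paragraph*{Related Work.}
The answer is yes for points in convex position~\cite{bk,bose} and for an odd regular polygon together with its center~\cite{packing,trao}. Obenaus and Orthaber~\cite{oo} proved that it is no in general; their results also appear in the joint conference paper~\cite{socg}. The counterexamples are bumpy wheels, which Schnider~\cite{schnider} had introduced to study partitions into double stars. In the other direction, Gehrunger~\cite{gehrunger} recently showed that $(1-\varepsilon)|P|$ plane trees, not necessarily spanning, always suffice, where $\varepsilon>0$ is an absolute constant; see also Orthaber and Schnider~\cite{os}.

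\paragraph*{Contribution.}
Let $k,\ell\geq3$ be odd. Start with a regular $k$-gon and its center, and replace every corner by a \emph{group} of $\ell$ nearby points. The $k\ell$ new points are in convex position, and the groups are so small that the center lies outside the convex hull of any $\frac{k+1}{2}$ consecutive groups. The \emph{bumpy wheel} $BW_{k,\ell}$ is the complete geometric graph on these $2n=k\ell+1$ points. We give new proofs of the two main theorems of~\cite{oo}.

\begin{theorem}[\cite{oo}]\label{thm:trees}
Let $k,\ell\geq3$ be odd. Then $BW_{k,\ell}$ has a partition into $n=\frac{k\ell+1}{2}$ plane spanning trees if and only if $\ell=3$.
\end{theorem}

\begin{theorem}[\cite{oo}]\label{thm:subgraphs}
Let $k,\ell\geq3$ be odd. Then $BW_{k,\ell}$ has a partition into $n=\frac{k\ell+1}{2}$ plane subgraphs if and only if $\ell=3$ or $(k,\ell)=(3,5)$.
\end{theorem}

The only earlier approach we know, that of~\cite{oo}, works out the structure of a hypothetical partition. For trees, it counts the boundary edges and the maximal edges of every tree, tracks the lengths of nested edges, and classifies the trees that avoid certain edges at the center. For subgraphs, a second structural analysis, in which $k=3$ is a separate case, is followed by one argument for $\ell>5$ and a further one for $\ell=5$.

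We keep three ideas from~\cite{oo}: to select $2n-1$ long edges by means of crossing families, to single out a color with at most one selected edge, and to build partitions from the long edges downwards. The ``forced diagonal edges'' selected there are maximal in their subgraphs, and their lengths are only bounded from below. We drop maximality and prescribe the lengths exactly. This gives an identity for the total length, and two short counts then replace the structural analysis. For trees, every tree must contain one of $\frac{k-1}{2}\ell+2$ specified edges. For subgraphs, we count in how many colors each vertex is visible from the center. This yields the single inequality
\[
(k-1)(\ell-3)\leq4,
\]
which is precisely the condition in Theorem~\ref{thm:subgraphs}. We also give a partition of $BW_{3,5}$ that can be checked by hand; the one in~\cite{oo} was found by integer programming. The further results of~\cite{oo}, on the number of partitions of $BW_{k,3}$ and on generalized wheels, are not treated here.

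Section~\ref{sec:bw} begins with the selection of the long edges. We then prove Theorem~\ref{thm:trees} in Section~\ref{sec:trees} and Theorem~\ref{thm:subgraphs} in Section~\ref{sec:subgraphs}.

\section{Bumpy Wheels}\label{sec:bw}

Write $k=2h+1$ and $m=k\ell=2n-1$, so that
\begin{equation}\label{eq:n}
n=h\ell+\frac{\ell+1}{2}.
\end{equation}
Call the center $o$ and label the hull vertices $0,\ldots,m-1$ clockwise, so that the groups are $\G_i=\{a_i,a_i+1,\ldots,z_i\}$ with $a_i=i\ell$ and $z_i=i\ell+\ell-1$. Vertices are taken modulo $m$ and group indices modulo $k$.

Edges at $o$ are \emph{radial}, and the other $\binom m2$ edges are \emph{chords}. The \emph{arc} of a chord $e$ is the path along the hull between the endpoints of $e$, on the side of $e$ away from $o$. Its number of edges is the \emph{length} $|e|$. We write $e=[x,y]$ if the arc runs clockwise from $x$ to $y$. By the definition of $BW_{k,\ell}$, the arcs are exactly the hull paths of positive length that meet at most $h+1$ groups. Convexity gives the following description of the crossings, which is all the geometry we need.

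\begin{observation}\label{obs:cross}
Two chords do not cross if and only if their arcs are nested or have disjoint interiors. A radial edge $ov$ crosses a chord if and only if $v$ lies in the interior of its arc.
\end{observation}

The \emph{stripe} $S_i$ consists of the chords $[x,y]$ with $x\in\G_i$ and $y\in\G_{i+h}$. Their arcs meet exactly the groups $\G_i,\ldots,\G_{i+h}$, so arcs from different stripes are never nested. The chords of length at least $h\ell$ split into the $m$ \emph{rows}
\[
R_{i,j}=\bigl\{[x,\,x+h\ell+j] : a_i\leq x\leq z_i-j\bigr\}\subseteq S_i
\qquad(0\leq i<k,\ \ 0\leq j<\ell).
\]
The $\ell-j$ chords of $R_{i,j}$ cross pairwise, since their arcs overlap and have the same length.

A \emph{skeleton} is a set $\Sigma$ consisting of one chord from each row. It has $\ell$ chords in each stripe, and its total length equals the number of all chords:
\begin{equation}\label{eq:length}
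\sum_{e\in\Sigma}|e|=k\sum_{j=0}^{\ell-1}(h\ell+j)=m(n-1)=\binom m2 .
\end{equation}

\begin{lemma}\label{lem:skeleton}
For every partition of $BW_{k,\ell}$ into plane subgraphs there is a skeleton in which any two chords of the same color have arcs with disjoint interiors.
\end{lemma}

\begin{proof}
The rows $R_{i,\ell-1},R_{i,\ell-2},\ldots,R_{i,0}$ contain $1,2,\ldots,\ell$ different colors, respectively. Going through them in this order, we can pick one chord from each without repeating a color. Do this for each $i$ separately. Two picked chords of the same color lie in different stripes, so their arcs are not nested. As the chords do not cross, the arcs have disjoint interiors.
\end{proof}

Whenever a partition into $n$ plane subgraphs is given, we fix such a skeleton and call the arcs of its chords \emph{skeleton arcs}. There are only $2n-1$ of them, so some color has at most one. Fix such a color and call it \emph{exceptional}. After shifting the labels, we may assume that its skeleton chord, if there is one, lies in $S_0$. Hence no skeleton arc of the exceptional color meets
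\[
B=\G_{h+1}\cup\cdots\cup\G_{2h}.
\]

\subsection{Partition into Plane Spanning Trees}\label{sec:trees}

The non-existence part of Theorem~\ref{thm:trees}, which answers Question~\ref{q:trees}, comes first.

\begin{theorem}\label{thm:no_trees}
If $BW_{k,\ell}$ has a partition into $n$ plane spanning trees, then $\ell\leq3$.
\end{theorem}

We need one consequence of~\eqref{eq:length}.

\begin{lemma}\label{lem:covered}
Let $T$ be a tree of such a partition. Every hull vertex lies on a skeleton arc of $T$ (possibly as an endpoint) or is adjacent to $o$ in $T$.
\end{lemma}

\begin{proof}
Let $e$ be a skeleton chord of any of the trees. That tree has no edge from the interior of the arc of $e$ to a vertex off the arc, as such an edge would cross $e$. Since the tree is connected and contains $e$, the $|e|+1$ vertices of the arc induce a subtree, which has $|e|$ edges.

These subtrees are pairwise edge-disjoint, because two skeleton arcs of the same color share at most one vertex. By~\eqref{eq:length}, they use up all $\binom m2$ chords. So a hull vertex that lies on no skeleton arc of $T$ is incident to no chord of $T$, and $T$ must reach it by a radial edge.
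\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no_trees}]
By Lemma~\ref{lem:covered}, all radial edges to $B$ belong to the exceptional tree. Let
\[
A=\{z_0,z_0+1,\ldots,a_h\},\qquad\text{so that}\quad |A|=(h-1)\ell+2 .
\]
In clockwise order, the hull consists of $\G_0\setminus\{z_0\}$, $A$, $\G_h\setminus\{a_h\}$ and $B$. We claim that \emph{every tree has a skeleton chord in $S_0$ or a radial edge to $A$.}

Suppose that $T$ has neither. By Lemma~\ref{lem:covered}, the vertex $z_0$ lies on a skeleton arc of $T$. The chord of this arc is not in $S_0$, so the arc does not start in $\G_0$. It therefore has all of $\G_0\setminus\{z_0\}$ in its interior, and $T$ has no radial edge to this set. Symmetrically, $a_h$ lies on a skeleton arc of $T$ that does not end in $\G_h$, so $T$ has no radial edge to $\G_h\setminus\{a_h\}$. Finally, having a skeleton chord outside $S_0$, the tree $T$ is not the exceptional one, so it has no radial edge to $B$. Thus $o$ is isolated in $T$, a contradiction.

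The claim gives $n\leq\ell+|A|=h\ell+2$. By~\eqref{eq:n}, this means $\ell\leq3$.
\end{proof}

It remains to construct the trees for $\ell=3$.

\begin{theorem}\label{thm:yes_trees}
For every odd $k\geq3$, the graph $BW_{k,3}$ has a partition into $n$ plane spanning trees.
\end{theorem}

The next lemma holds for all $\ell$. It is an explicit form of the existence part of the two extension lemmas in~\cite{oo}.

\begin{lemma}\label{lem:extension}
For every skeleton $\Sigma$, the chords of $BW_{k,\ell}$ can be partitioned into plane trees $C_e$, $e\in\Sigma$, such that the vertices of $C_e$ are those of the arc of $e$.
\end{lemma}

\begin{proof}
We give each chord $[x,y]$ of length at least $2$ a \emph{child}. If its length is at most $h\ell$, the child is $[x,y-1]$. In this way every chord shorter than $h\ell$ becomes a child exactly once. Otherwise $[x,y]\in R_{i,j}$ with $j\geq1$. Let $[p,q]$ be the skeleton chord in $R_{i,j-1}$. The child is $[x,y-1]$ if $x<p$, and $[x+1,y]$ if $x\geq p$. This maps $R_{i,j}$ bijectively onto $R_{i,j-1}\setminus\{[p,q]\}$. The only chord of $R_{i,\ell-1}$ lies in $\Sigma$. Altogether, every chord outside $\Sigma$ has exactly one parent, and the chords in $\Sigma$ have none.

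Let $C_e$ consist of $e$ and its descendants. These sets partition the chords. The arcs in $C_e$ are nested, so $C_e$ is plane. Its chords have lengths $1,2,\ldots,|e|$, and in this order each chord after the first attaches one new vertex. Hence $C_e$ is a tree on the vertices of the arc of $e$.
\end{proof}

Consequently, it suffices to color a skeleton and the radial edges so that, in each color, the skeleton arcs have disjoint interiors and no radial edge ends in one of these interiors. If we then give $C_e$ the color of $e$, all color classes are plane by Observation~\ref{obs:cross}.

\begin{proof}[Proof of Theorem~\ref{thm:yes_trees}]
Write $\G_i=\{a_i,b_i,z_i\}$. The following table, which corresponds to Case~2a of the classification in~\cite{oo}, defines $3h+2=n$ colors. Each of its first three lines gives one color for every $i=1,\ldots,h$.
\begin{center}
\begin{tabular}{lll}
\toprule
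skeleton chords & their rows & radial edges to\\
\midrule
$[a_{i+h+1},b_i]$, $[b_i,z_{i+h}]$ & $R_{i+h+1,1}$, $R_{i,1}$ & $b_i$\\
$[a_i,a_{i+h}]$, $[a_{i+h},z_{i-1}]$ & $R_{i,0}$, $R_{i+h,2}$ & $a_i$\\
$[a_i,z_{i+h}]$, $[z_{i+h},z_{i-1}]$ & $R_{i,2}$, $R_{i+h,0}$ & $z_{i-1}$\\
\midrule
$[a_{h+1},b_0]$, $[z_0,z_h]$ & $R_{h+1,1}$, $R_{0,0}$ & $b_0$, $z_h$\\
$[a_0,z_h]$ & $R_{0,2}$ & $a_0$ and all of $\G_{h+1},\ldots,\G_{2h}$\\
\bottomrule
\end{tabular}
\end{center}
Every row and every radial edge occurs exactly once. In the first three lines, the two arcs share one vertex and cover all hull vertices, and $o$ is joined to one endpoint. In the fourth line, the two arcs are disjoint and cover all hull vertices, and $o$ is joined to one endpoint of each. In the last line, $o$ is joined to one endpoint of the arc and to all hull vertices off the arc. So replacing each skeleton chord $e$ by the tree $C_e$ turns every color into a plane spanning tree.
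\end{proof}

Theorems~\ref{thm:no_trees} and~\ref{thm:yes_trees} together prove Theorem~\ref{thm:trees}.

\subsection{Partition into Plane Subgraphs}\label{sec:subgraphs}

Lemma~\ref{lem:covered} relied on connectivity. For arbitrary plane subgraphs we use~\eqref{eq:length} in a different way.

\begin{theorem}\label{thm:no_subgraphs}
If $BW_{k,\ell}$ has a partition into $n$ plane subgraphs, then $(k-1)(\ell-3)\leq4$.
\end{theorem}

Consider such a partition. A color \emph{sees} a hull vertex $v$ if none of its skeleton arcs has $v$ in its interior. Let $s(v)$ be the number of colors that see $v$, and put $s(\G_i)=\sum_{v\in\G_i}s(v)$. By Lemma~\ref{lem:skeleton}, exactly $n-s(v)$ skeleton arcs have $v$ in their interior. The arc of $e$ has $|e|-1$ interior vertices, so~\eqref{eq:length} gives
\begin{equation}\label{eq:seen}
\sum_{i=0}^{k-1}s(\G_i)=mn-\sum_{e\in\Sigma}(|e|-1)=2m=2k\ell .
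\end{equation}
The average of $s(\G_i)$ is thus $2\ell$. No group can be more than $1$ below this average.

\begin{lemma}\label{lem:seen}
For every group $\G_i$ the following hold:
\begin{enumerate}
\item[(i)] $s(\G_i)\geq2\ell-1$;
\item[(ii)] if some color sees all of $\G_i$, then $s(\G_i)\geq2\ell-1+\frac{\ell+1}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a skeleton arc with $a_i$ in its interior comes from one of the $h$ stripes $S_{i-h},\ldots,S_{i-1}$. Hence $s(a_i)\geq n-h\ell=\frac{\ell+1}{2}$, and symmetrically $s(z_i)\geq\frac{\ell+1}{2}$. Each of the other $\ell-2$ vertices of $\G_i$ is seen by the color of its own radial edge.

For (ii), every color sees the endpoints of its skeleton arcs, since these arcs have disjoint interiors. So a color that sees no vertex of $\G_i$ has a skeleton arc that meets $\G_i$ but has no endpoint there. Such an arc comes from one of the $h-1$ stripes $S_t$ with $i-h<t<i$. Hence at least $n-(h-1)\ell=\ell+\frac{\ell+1}{2}$ colors see a vertex of $\G_i$, and one of them sees $\ell-1$ further vertices of $\G_i$.
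\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no_subgraphs}]
The exceptional color sees all vertices of the $h$ groups in $B$. By~\eqref{eq:seen} and Lemma~\ref{lem:seen},
\[
2k\ell\geq k(2\ell-1)+h\,\frac{\ell+1}{2}.
\]
Thus $h(\ell+1)\leq2k=4h+2$, that is, $(k-1)(\ell-3)=2h(\ell-3)\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgraphs}]
For odd $k,\ell\geq3$, the inequality of Theorem~\ref{thm:no_subgraphs} holds only if $\ell=3$ or $(k,\ell)=(3,5)$. Theorem~\ref{thm:yes_trees} provides a partition for $\ell=3$. For $BW_{3,5}$, whose groups are $\{0,\ldots,4\}$, $\{5,\ldots,9\}$ and $\{10,\ldots,14\}$, use the following $n=8$ colors.
\begin{center}
\begin{tabular}{lll}
\toprule
skeleton chords & their rows & radial edges to\\
\midrule
$[0,9]$ & $R_{0,4}$ & $0$ and $9,\ldots,14$\\
$[10,1]$, $[1,9]$ & $R_{2,1}$, $R_{0,3}$ & $1$\\
$[10,2]$, $[3,8]$ & $R_{2,2}$, $R_{0,0}$ & $2,3,8$\\
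$[5,10]$, $[10,4]$ & $R_{1,0}$, $R_{2,4}$ & $4$\\
$[5,11]$, $[11,4]$ & $R_{1,1}$, $R_{2,3}$ & $5$\\
$[5,14]$, $[14,4]$ & $R_{1,4}$, $R_{2,0}$ & none\\
$[0,6]$, $[6,14]$ & $R_{0,1}$, $R_{1,3}$ & $6$\\
$[0,7]$, $[7,14]$ & $R_{0,2}$, $R_{1,2}$ & $7$\\
\bottomrule
\end{tabular}
\end{center}
Again every row and every radial edge occurs exactly once. In each line, the arcs have disjoint interiors and no radial edge ends in one of these interiors. Lemma~\ref{lem:extension} therefore extends the table to a partition into eight plane subgraphs.
\end{proof}

\section{Conclusion}

Both characterizations rest on the fact that the total length of a skeleton is the number of chords. Counts of this kind cannot force more than one extra color on a bumpy wheel: its hull vertices are in convex position, so $n$ colors suffice for the chords~\cite{bk}, and one more takes all radial edges. We do not know whether visibility can be counted in a similar way when there are several interior points.

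\begin{question}
For every constant $c$, is there a complete geometric graph on $2n$ vertices, for some $n$, that has no partition into $n+c$ plane subgraphs?
\end{question}

\end{document}
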